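# Interpolation Between $H^p$ Spaces and Non-Commutative Generalizations: a Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove by an explicit formula the theorem of Peter Jones on the K-functional of $(H^1,H^\infty)$, together with Pisier's extensions to triangular matrices and to operator valued functions. The formula is a rational expression in the given element and in one or two Herglotz transforms. Its verification uses the mean value property and the Cauchy–Schwarz inequality. It uses no estimate for the Hilbert transform or the triangular projection, no factorisation theorem, no duality and no reiteration. The constant is 2 for scalar functions and 6 in the non-commutative cases. With some additional classical tools, we also give constructive proofs for the couples with mixed exponents and for the complex method.

## Introduction.

Let $D$ be the unit disc, $\mathbf T$ its boundary and $m$ the normalized Lebesgue measure on $\mathbf T$. We identify an integrable function on $\mathbf T$ with its Poisson integral. The Herglotz transform of $v$ is
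$$\mathcal Hv(z)=\int_{\mathbf T}\frac{\lambda+z}{\lambda-z}\,v(\lambda)\,dm(\lambda).$$
It is analytic in $D$. If $v$ is real, or self-adjoint operator valued, then
$$\operatorname{Re}\mathcal Hv=v,\qquad \mathcal Hv(0)=\int v\,dm .$$

Fix a Hilbert space with an orthonormal basis indexed by a countable totally ordered set. We write $\mathcal B$ for the bounded operators, $C_\infty$ for the compact ones, $C_p$ for the Schatten classes, and $T_p$ for the upper triangular part of $C_p$. For a compatible couple of Banach spaces, put
$$K_t(x,A_0,A_1)=\inf\{\|x_0\|_{A_0}+t\|x_1\|_{A_1}:\ x=x_0+x_1\}.$$
A couple of subspaces is *K-closed* if its K-functional is at most a constant times that of the ambient couple.

The main result of Pisier's paper [P] is that the following inequalities hold, with some absolute constants, for all $t>0$ and all elements of the sum of the two spaces on the left (Theorem 1.6, Theorem 2.1 and Corollary 3.4 there). We obtain them in the form
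$$K_t(f,H^1,H^\infty)\le 2\,K_t(f,L_1,L_\infty),\tag{0.1}$$
$$K_t(x,T_1,T_\infty)\le 6\,K_t(x,C_1,C_\infty),\tag{0.2}$$
$$K_t(f,H^1(C_1),H^\infty(\mathcal B))\le 6\,K_t(f,L_1(C_1),L^w_\infty(\mathcal B)).\tag{0.3}$$
Here $L_\infty^w(\mathcal B)$ consists of the essentially bounded functions with measurable matrix entries. We do not claim that the constants are optimal.

The scalar theorem is due to Jones [J]. Besides [P], there are proofs by Xu [X], Müller [M] and Bourgain [B2]. The shortest one we know uses analytic cut-off functions, a technique going back to Bourgain [B1] and developed by Kislyakov and Xu (see [KX], [K]). In one standard form, one sets $\alpha=\max(1,|f|^{1/2})$ and $\Phi=1/\mathcal H\alpha$, and estimates $f(1-\Phi^2)^2$ in $L_1$ by means of the $L_2$ bound for conjugate functions.

Section 1 is a streamlined version of that argument, and the idea of a cut-off vanishing to second order is borrowed from it. Our cut-off needs neither the square root nor the conjugate function estimate, because the $H^1$ part has an evident harmonic majorant.

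The larger simplification is in the non-commutative case. Pisier starts from the boundedness of the Riesz or triangular projection for $1<p<\infty$, and reaches the endpoints by factorisation, duality and extrapolation; see [PX] for the extension to subdiagonal algebras. For operator valued functions, Moyart [Mo] recently gave another proof, based on a non-commutative Calderón–Zygmund decomposition and a Wolff type theorem. We replace these steps by one algebraic identity, Lemma 2.2. The inequality $A^*A\le\operatorname{Re}A$ on which it rests is familiar from the complex variable proof of Kolmogorov's weak type theorem. Resolvents of the same kind appear in Randrianantoanina's non-commutative version of that theorem [R].

We prove (0.1) in section 1, (0.2) in section 2, and (0.3) at the start of section 3. **The proof of the main result ends there.** The rest of section 3 and section 4 recover the further theorems of [P], on mixed exponents and on the complex method. The classical results needed for these are stated when we reach them.

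## 1. The proof of Jones' theorem.

**Theorem 1.1.** *Let $f\in H^1$ and $f=f_0+f_1$, with $f_0\in L_1$ and $f_1\in L_\infty$. Then $f=h+g$, with $h\in H^1$, $g\in H^\infty$ and*
$$\|h\|_1\le2\|f_0\|_1,\qquad\|g\|_\infty\le2\|f_1\|_\infty .$$
*In particular, (0.1) holds.*

**Proof:** The case $f_1=0$ is trivial, so we may assume $\|f_1\|_\infty=1$. Let $F=\mathcal H|f_0|$. Taking Poisson integrals, we have $\operatorname{Re}F\ge0$ and $|f|\le1+\operatorname{Re}F$ in $D$. Put
$$A=\frac F{1+F},\qquad h=fA^2,\qquad g=f-h=\frac f{1+F}\,(1+A).$$
Since $\operatorname{Re}A=(|F|^2+\operatorname{Re}F)/|1+F|^2\ge|A|^2$, we have $|A|\le1$. Hence $|g|\le2$ and
$$|h|\le(1+\operatorname{Re}F)|A|^2\le\operatorname{Re}(A+F).$$
By the mean value property, $\|h\|_1\le A(0)+F(0)\le2F(0)=2\|f_0\|_1$. q.e.d.

Since $(L_1,L_\infty)_{\theta,q}$ is the Lorentz space $L_{p,q}$ when $1/p=1-\theta$ (see [BL]), we obtain the following.

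**Corollary 1.2.** *If $0<\theta<1$, $1/p=1-\theta$ and $1\le q\le\infty$, then $(H^1,H^\infty)_{\theta,q}=H^1\cap L_{p,q}$, with equivalent norms.*

**Remark 1.3:** With $\|f_0(\cdot)\|$ in place of $|f_0|$, the proof of Theorem 1.1 applies to functions with values in any Banach space.

## 2. The non-commutative case.

**Theorem 2.1.**

(i) *Let $x=x_0+x_1$ be triangular, with $x_0\in C_1$ and $x_1\in C_\infty$. Then $x=h+g$, with $h\in T_1$, $g\in T_\infty$ and*
$$\|h\|_1\le6\|x_0\|_1,\qquad\|g\|_\infty\le3\|x_1\|_\infty.$$
*In particular, (0.2) holds.*

(ii) *For every $x\in C_1$ there is $\hat x\in T_1$ such that*
$$\|x-\hat x\|_1\le8\operatorname{dist}_{C_1}(x,T_1),\qquad\|x-\hat x\|_\infty\le5\operatorname{dist}_{C_\infty}(x,T_\infty).$$

(iii) *With $\theta,p,q$ as in Corollary 1.2, $(T_1,T_\infty)_{\theta,q}$ is the triangular part of the Lorentz ideal $C_{p,q}$, with equivalent norms. For $q=p$ it is $T_p$.*

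We need a substitute for the inequality $|f_0|\le\operatorname{Re}F$. Say that a pair $(F,G)$ of bounded operators *dominates* $x$ if, for all vectors $\xi,\eta$,
$$2|\langle x\xi,\eta\rangle|\le\operatorname{Re}\langle F\xi,\xi\rangle+\operatorname{Re}\langle G\eta,\eta\rangle.\tag{2.1}$$
This relation forces $\operatorname{Re}F\ge0$ and $\operatorname{Re}G\ge0$, and it is preserved by sums and averages. It holds whenever $\operatorname{Re}F\ge|x|$ and $\operatorname{Re}G\ge|x^*|$. Indeed, the polar decomposition $x=U|x|$ gives $\langle x\xi,\eta\rangle=\langle|x|^{1/2}\xi,|x|^{1/2}U^*\eta\rangle$ and $U|x|U^*=|x^*|$.

**Lemma 2.2.** *Let $x=x_0+x_1$ with $x_0\in C_1$ and $\|x_1\|_\infty\le1$, and let $(F,G)$ dominate $x_0$. Put*
$$a=(1+F)^{-1},\quad A=1-a,\qquad b=(1+G)^{-1},\quad B=1-b,\qquad k=bxa,$$
$$g=k+kA+Bk,\qquad h=BxA+bxA^2+B^2xa.\tag{2.2}$$
*Then $x=g+h$, $\|g\|_\infty\le3$, and*
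$$\|h\|_1\le3\|x_0\|_1+\tfrac32\operatorname{tr}\operatorname{Re}(A+B).\tag{2.3}$$

**Proof:** We have $kA+bxA^2=bxA$ and $Bk+B^2xa=Bxa$. Hence $g+h=(b+B)x(a+A)=x$.

Since $A=Fa$, we have $\operatorname{Re}(a^*A)=a^*(\operatorname{Re}F)a\ge0$. As $a+A=1$, this gives
$$a^*a\le\operatorname{Re}a,\qquad A^*A\le\operatorname{Re}A.$$
Thus $a$ and $A$ are contractions, and $\|A\|_2^2\le\operatorname{tr}\operatorname{Re}A$. The same holds for $b$ and $B$.

The pair $(1+F,1+G)$ dominates $x$. So, for unit vectors $\xi,\eta$,
$$2|\langle k\xi,\eta\rangle|=2|\langle xa\xi,b^*\eta\rangle|\le\operatorname{Re}\langle\xi,a\xi\rangle+\operatorname{Re}\langle b^*\eta,\eta\rangle\le2.$$
Therefore $\|k\|_\infty\le1$ and $\|g\|_\infty\le3$.

Finally, substitute $x=x_0+x_1$ in $h$. The three terms containing $x_0$ have total trace norm at most $3\|x_0\|_1$. By Cauchy–Schwarz, those containing $x_1$ contribute at most
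$$\|B\|_2\|A\|_2+\|A\|_2^2+\|B\|_2^2\le\tfrac32\big(\|A\|_2^2+\|B\|_2^2\big).$$
This proves (2.3). q.e.d.

For a positive operator $v=(v_{ij})$ in $C_1$, let $\mathcal Hv$ denote the triangular matrix with entries $v_{ii}$ on the diagonal and $2v_{ij}$ for $i<j$. It is Hilbert–Schmidt, and its real part is $v$.

**Proof of Theorem 2.1:** (i) We may assume $\|x_1\|_\infty=1$. Apply the lemma with $F=\mathcal H|x_0|$ and $G=\mathcal H|x_0^*|$. The inverses $a$ and $b$ are triangular. (For an arbitrary ordering of the basis, use the Neumann series and the fact that $\|1-\varepsilon(1+F)\|_\infty<1$ for small $\varepsilon>0$.) So $g$ and $h$ are triangular.

The diagonal entries of $A$ are $F_{ii}/(1+F_{ii})\le F_{ii}$. Hence $\operatorname{tr}\operatorname{Re}A\le\|x_0\|_1$, and likewise for $B$. Now (2.3) gives $\|h\|_1\le6\|x_0\|_1$, and $g=x-h$ is compact.

(ii) We may assume that $x$ is not triangular, so both distances are positive. Given $y\in T_1$ and $y'\in T_\infty$, apply (i) to $y'-y=(x-y)+(y'-x)$, and put $\hat x=y+h=y'-g$. Then
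$$\|x-\hat x\|_1\le7\|x-y\|_1,\qquad\|x-\hat x\|_\infty\le4\|x-y'\|_\infty.$$
It remains to choose $y$ and $y'$ nearly optimal. (This routine deduction is the one in [P].)

(iii) This follows from (0.2) and the classical identity $(C_1,C_\infty)_{\theta,q}=C_{p,q}$ (see [PX]). q.e.d.

**Remark 2.3:** Here is how (2.2) arises. In the expansion of $(b+B)x(a+A)$, the term $bxa$ is controlled in operator norm and $BxA$ in trace norm. Multiplying each mixed term once more by $a+A$ or $b+B$ splits it into one piece of each kind.

## 3. The Banach space valued case.

**Theorem 3.1.** *Let $f=f_0+f_1$, with $f_0\in L_1(C_1)$ and $f_1\in L^w_\infty(\mathcal B)$, have an analytic Poisson integral. Then $f=h+g$, with*
$$\|h\|_{H^1(C_1)}\le6\|f_0\|_{L_1(C_1)},\qquad\|g\|_{H^\infty(\mathcal B)}\le3\|f_1\|_{L_\infty^w(\mathcal B)}.$$
*In particular, (0.3) holds.*

**Proof:** We may assume that $f_1$ has norm 1. Let $F=\mathcal H|f_0|$ and $G=\mathcal H|f_0^*|$ be the Herglotz integrals, which are $C_1$-valued analytic functions. Averaging (2.1) against the Poisson kernel shows that $(F(z),G(z))$ dominates $f_0(z)$ for each $z\in D$.

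Apply Lemma 2.2 at every $z$. Then $g$ is analytic and bounded by 3. The functions $A=Fa$ and $B=Gb$ are analytic with values in $C_1$, hence so is $h$. Integrating (2.3) over circles and using the mean value property, we get
$$\|h\|_{H^1(C_1)}\le3\|f_0\|_{L_1(C_1)}+\tfrac32\operatorname{tr}\operatorname{Re}\big(A(0)+B(0)\big).$$
Since $F(0)=\int|f_0|\,dm\ge0$, we have $0\le A(0)\le F(0)$. So $\operatorname{tr}A(0)\le\|f_0\|_{L_1(C_1)}$, and likewise for $B(0)$. q.e.d.

We turn to mixed exponents, that is, to Theorems 3.1 and 3.3 of [P]. Let $\widetilde H^p(E)$ be the closure in $L_p(E)$ of the $E$-valued analytic polynomials.

**Theorem 3.2.** *For $1\le p_0,p_1,q_0,q_1\le\infty$, the couple $(\widetilde H^{p_0}(C_{q_0}),\widetilde H^{p_1}(C_{q_1}))$ is K-closed in $(L_{p_0}(C_{q_0}),L_{p_1}(C_{q_1}))$. The same holds with $\ell_q$ in place of $C_q$, reading $c_0$ for $\ell_\infty$.*

Here we keep Pisier's idea of doubling the exponents. We use it once, and need no duality or extrapolation. We work with $n\times n$ matrices, and constants depend only on the exponents. Besides complex interpolation of the spaces $C_q$ and $L_p(C_q)$, we use three classical facts.

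* **(R)** For $1<p,q<\infty$, the Herglotz transform is bounded on $L_p(C_q)$, and its triangular analogue is bounded on $C_q$. These are the theorems of M. Riesz and Macaev and the UMD property of $C_q$; see [PX].
* **(W)** An integrable matrix function $w\ge\varepsilon>0$ equals $y^*y$ a.e. for some $y\in H^2$ with $y^{-1}\in H^\infty$ (Wiener–Masani; see [H]).
* **(N)** If $V$ is a matrix with $\operatorname{Re}V>0$ and $\varphi$ is bounded and analytic in the right half plane, then $\|\varphi(V)\|_\infty\le\sup|\varphi|$ (von Neumann [N]).

The first lemma collects standard properties of fractional powers; compare [Kt].

**Lemma 3.3.** *Let $\operatorname{Re}V>0$.*

(i) *$\|V^{is}\|_\infty\le e^{\pi|s|/2}$ for real $s$.*

(ii) *$\|V^\rho\|_q\le C_\rho\|V\|_{\rho q}^\rho$ if $\rho>0$, $q\ge1$ and $\rho q\ge1$.*

(iii) *If $0<\sigma<1$, then $\operatorname{Re}V^\sigma\ge(\operatorname{Re}V)^\sigma$, and $|\arg\langle V^\sigma\xi,\xi\rangle|\le\sigma\pi/2$ for $\xi\ne0$.*

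**Proof:** (i) is a case of (N).

(ii) Let $\rho\le1$. By (i), $e^{(\zeta-\rho)^2}V^\zeta$ has operator norm at most 6 on $\operatorname{Re}\zeta=0$, and $C_{\rho q}$-norm at most $6\|V\|_{\rho q}$ on $\operatorname{Re}\zeta=1$. Interpolate at $\zeta=\rho$. For $\rho>1$, use $\|V^\rho\|_q\le\|V^{\rho/N}\|_{Nq}^N$ with an integer $N\ge\rho$.

(iii) If $\operatorname{Re}Z=R>0$, write $Z=R^{1/2}(1+iQ)R^{1/2}$ with $Q=Q^*$. This shows that $\operatorname{Re}(Z^{-1})\le R^{-1}$. The first assertion now follows from
$$V^\sigma=\frac{\sin\pi\sigma}{\pi}\int_0^\infty\big(1-\lambda(\lambda+V)^{-1}\big)\lambda^{\sigma-1}\,d\lambda .$$
For the second, apply (N) to the Cayley transforms of $e^{\pm i(1-\sigma)\pi/2}\lambda^\sigma$. It shows that both matrices $e^{\pm i(1-\sigma)\pi/2}V^\sigma$ have non-negative real part. q.e.d.

The next lemma uses the classical integral solution of Sylvester's equation (see [BR]).

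**Lemma 3.4.** *Let $(F,G)$ dominate $x$, with $\operatorname{Re}F>0$ and $\operatorname{Re}G>0$. Then $u=\int_0^\infty e^{-sG}xe^{-sF}ds$ satisfies*
$$x=Gu+uF,\qquad\|u\|_\infty\le\tfrac12.$$
*If $x,F,G$ are triangular, or are analytic functions in $D$, then so is $u$.*

**Proof:** Put $\xi_s=e^{-sF}\xi$ and $\eta_s=e^{-sG^*}\eta$. Then $\frac d{ds}\|\xi_s\|^2=-2\operatorname{Re}\langle F\xi_s,\xi_s\rangle$, and similarly for $\eta_s$. So the integrand decays exponentially, locally uniformly in $z$ in the analytic case. This gives the last assertion.

Integrating the derivative of $e^{-sG}xe^{-sF}$ gives $x=Gu+uF$. Integrating (2.1) for the vectors $\xi_s,\eta_s$ gives $2|\langle u\xi,\eta\rangle|\le\frac12(\|\xi\|^2+\|\eta\|^2)$. q.e.d.

Whenever $\operatorname{Re}F>0$, $\operatorname{Re}G>0$ and $\|u\|_\infty\le\frac12$, the element $x=Gu+uF$ is the value at $\zeta=1$ of the entire function
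$$x^{[\zeta]}=G^\zeta u+uF^\zeta .$$
By Lemma 3.3, for $\rho,q\ge1$ and real $s$,
$$\|x^{[is]}\|_\infty\le e^{\pi|s|/2},\qquad\|x^{[\rho+is]}\|_q\le C_\rho e^{\pi|s|/2}\big(\|F\|_{\rho q}^\rho+\|G\|_{\rho q}^\rho\big).\tag{3.1}$$

**Lemma 3.5.** *Let $Y=L_p(C_q)$ with $2\le p,q\le\infty$, and let $v\in Y$ satisfy $v\ge\varepsilon>0$. There is $F\in H^p(C_q)$ with $\operatorname{Re}F\ge v$ and $\|F\|_Y\le C\|v\|_Y$.*

**Proof:** If $p,q<\infty$, take $F=\mathcal Hv$. If $p<q=\infty$, take the scalar function $\mathcal H(\|v(\cdot)\|_\infty)$. If $p=q=\infty$, take the constant $\|v\|_Y$.

For $q<p=\infty$ we use Rubio de Francia's iteration (see [GR]). Assume $\|v\|_Y=1$. Put $\sigma=4/7$, $r=\sigma q>1$ and $w=v^{1/\sigma}$, so that $\|w(\cdot)\|_r\le1$ a.e. For real $\omega\in L_2$, define a function on $\mathbf T$ by
$$S\omega=\tfrac12|\mathcal H\omega|+\delta\,\|\mathcal H(\omega w)(\cdot)\|_r .$$
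Since $\|\mathcal H\omega\|_2\le\sqrt2\|\omega\|_2$, (R) lets us fix $\delta=\delta(q)>0$ so that $\|S\omega\|_2\le\frac34\|\omega\|_2$. As $S$ is sublinear, $\omega=\sum_{k\ge0}S^k1$ lies in $L_2$ and satisfies $\omega\ge1$ and $S\omega\le\omega$.

Thus $W=\mathcal H\omega$ and $V=\mathcal H(\omega w)$ satisfy
$$|W|\le2\operatorname{Re}W,\qquad\delta\|V\|_r\le\operatorname{Re}W$$
on $\mathbf T$, hence also in $D$. By Lemma 3.3(ii), the analytic function $F=W^{-\sigma}V^\sigma$ is bounded in $C_q$ by a constant.

We have $|\arg W|\le\pi/3$. So Lemma 3.3(iii) gives, a.e. on $\mathbf T$ and for all $\xi\ne0$,
$$|\arg\langle F\xi,\xi\rangle|\le\sigma\Big(\frac\pi3+\frac\pi2\Big)=\frac{10\pi}{21}<\frac\pi2,$$
$$|\langle F\xi,\xi\rangle|\ge(2\omega)^{-\sigma}\langle(\omega w)^\sigma\xi,\xi\rangle=2^{-\sigma}\langle v\xi,\xi\rangle .$$
A fixed multiple of $F$ therefore has the required properties. q.e.d.

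**Proof of Theorem 3.2:** Put $X_j=L_{p_j}(C_{q_j})$ and $Y_j=L_{2p_j}(C_{2q_j})$ for $j=0,1$. For analytic functions we use the corresponding Hardy norms. By density, it suffices to treat an $n\times n$ matrix polynomial $f$. Let $f=f_0+f_1$ with $\|f_j\|_{X_j}<M_j$. After compression, the $f_j$ are also $n\times n$.

*Factorisation.* Put $w_j=|f_j|+\varepsilon$, with $\varepsilon>0$ so small that $\|w_j\|_{X_j}<M_j$. By (W), write $w_0+w_1=y^*y$, and let $x=fy^{-1}$. Then $x,y\in H^2$, $f=xy$, and
$$x=f_0y^{-1}+f_1y^{-1},\qquad y=(y^*)^{-1}w_0+(y^*)^{-1}w_1.$$
Each $w_j^{1/2}y^{-1}$ is a contraction. So in both sums the term of index $j$ has $Y_j$-norm at most $\|w_j^{1/2}\|_{Y_j}<M_j^{1/2}$.

*Splitting the factors.* Apply Lemma 3.5 to $|f_jy^{-1}|+\varepsilon'$ and $|(f_jy^{-1})^*|+\varepsilon'$, with $\varepsilon'>0$ small. This gives analytic $F_j,G_j$ of $Y_j$-norm at most $CM_j^{1/2}$, with real parts at least $\varepsilon'$. The pair $(F_0+F_1,G_0+G_1)$ dominates $x$ on $\mathbf T$, hence in $D$. By Lemma 3.4,
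$$x=x_0+x_1,\qquad x_j=G_ju+uF_j,$$
with $u$ analytic and bounded by $\frac12$. By (3.1), the functions $x_j^{[\zeta]}=G_j^\zeta u+uF_j^\zeta$ satisfy
$$\|x_j^{[is]}\|_\infty\le e^{\pi|s|/2},\qquad\|x_j\|_{Y_j}\le CM_j^{1/2},\qquad\|x_j^{[2+is]}\|_{X_j}\le Ce^{\pi|s|/2}M_j.$$
Split $y=y_0+y_1$ in the same way.

*Multiplying out.* Hölder's inequality gives $\|x_jy_j\|_{X_j}\le CM_j$. The remaining part $x_0y_1+x_1y_0$ of $f$ equals $\Psi(1)$, where
$$\Psi(\zeta)=e^{(\zeta-1)^2}\big(x_0^{[2-\zeta]}y_1^{[\zeta]}+x_1^{[\zeta]}y_0^{[2-\zeta]}\big).$$
For $j=0,1$ we have $\|\Psi(2j+is)\|_{X_j}\le Ce^{\pi|s|-s^2}M_j$. Cauchy's formula for the strip $0\le\operatorname{Re}\zeta\le2$, applied at each $z\in D$, gives
$$\Psi(1)=\frac1{2\pi}\int_{\mathbf R}\frac{\Psi(is)}{1-is}\,ds+\frac1{2\pi}\int_{\mathbf R}\frac{\Psi(2+is)}{1+is}\,ds.$$
Altogether $f=h_0+h_1$, with $h_j$ analytic and $\|h_j\|_{X_j}\le CM_j$.

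Taking Fejér means turns the $h_j$ into polynomials without increasing their norms, and changes $f$ by an arbitrarily small polynomial. This proves the first assertion. For $\ell_q$, regard sequences as diagonal matrices and keep the diagonal parts of $h_0$ and $h_1$. q.e.d.

## 4. Complex interpolation.

In [P] the complex case is deduced from the real one by duality and an embedding into a weak $L_q$ space. For scalar functions, explicit constructions are known; see [Ka] and [K]. Lemma 3.4 provides one for operators as well.

**Theorem 4.1.** *If $1<p<\infty$ and $1/p=1-\theta$, then, with equivalent norms,*
$$(H^1,H^\infty)_\theta=H^p,\qquad(T_1,T_\infty)_\theta=T_p,\qquad(H^1(C_1),H^\infty(\mathcal B))_\theta=H^p(C_p).$$

**Proof:** The inclusions from left to right follow from interpolation of the ambient spaces, applied in the case of functions to the dilates $f(rz)$.

For the converse, by density it suffices to bound the interpolation norm of an element $x$ of $p$-norm 1 which is a finite triangular matrix or a matrix polynomial. Put
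$$F=\mathcal H\big((x^*x+\varepsilon)^{1/2}\big),\qquad G=\mathcal H\big((xx^*+\varepsilon)^{1/2}\big).$$
This pair dominates $x$. For small $\varepsilon>0$, (R) bounds the $p$-norms of $F$ and $G$ by a constant depending only on $p$.

Write $x=Gu+uF$ by Lemma 3.4, and let
$$\Phi(\zeta)=e^{(\zeta-\theta)^2}\big(G^{p(1-\zeta)}u+uF^{p(1-\zeta)}\big).$$
This is an entire function with values in the triangular matrices or in the matrix valued disc algebra. (In the second case, $F$ and $G$ are Herglotz transforms of smooth, strictly positive functions.) We have $\Phi(\theta)=x$.

By (3.1) with $\rho=p$ and $q=1$, both the 1-norm of $\Phi(is)$ and the $\infty$-norm of $\Phi(1+is)$ are at most $Ce^{p\pi|s|/2-s^2}$. Hence the interpolation norm of $x$ is bounded by a constant depending only on $p$. q.e.d.
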